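\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\reg}{reg}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Optimal Bogomolov type inequalities]{Optimal Bogomolov type inequalities for Frobenius semipositive sheaves}
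\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Sun's inequality for the higher Chern characters of semistable sheaves whose Frobenius semipositivity is at most one. We add a discriminant term, determine the cases of equality, and allow any characteristic. For Frobenius semipositive sheaves we prove a reversed power mean inequality between any two consecutive Chern characters. These results are optimal: on every smooth polarized variety, in every rank, and for every bound on the Frobenius semipositivity, we determine the closure of the set of normalized Chern characters. The main tool is a Brunn--Minkowski inequality for the global sections of a torsion free sheaf.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $(X,H)$ is a smooth polarized projective variety of dimension $d\geq2$ over an algebraically closed field $k$ of characteristic $p\geq0$. By theorems of Bogomolov \cite{Bog} and Langer \cite{Langer1}, the discriminant $\Delta=\ch_1^2-2\ch_0\ch_2$ of a strongly $\mu_H$-semistable torsion free sheaf $\cE$ satisfies $H^{d-2}\Delta(\cE)\geq0$. (If $p=0$, strongly semistable means semistable.) One way of extending this to higher Chern characters goes through tilt-stable complexes; see \cite{BMT} and the recent papers \cite{CF, LLPZ}. We are concerned with another one, due to Sun \cite{Sun1}.

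For a sheaf $\cE$ of rank $r>0$ put
$$P_t(\cE)=\frac{t!\,H^{d-t}\ch_t(\cE)}{H^d},\qquad \mu(\cE)=\frac{P_1(\cE)}{r},\qquad \rho_t(\cE)=\frac{P_t(\cE)}{r\mu(\cE)^t},$$
the last number being defined when $\mu(\cE)>0$. For $\cE=\bigoplus\cO_X(a_iH)$ with $a_i>0$ we have $P_t=\sum a_i^t$, and the power mean inequality reads
\begin{equation}\label{pm}
1=\rho_1\leq\rho_2^{1/2}\leq\cdots\leq\rho_d^{1/d}.
\end{equation}
Sun observed that semistability, together with some positivity, reverses the comparison of $\rho_t$ with $1$. His measure of positivity is an integer $\phi_{sp}(\cE)\geq0$. Roughly, it is the degree above which the cohomology of all Frobenius pull backs of $\cE$ vanishes after a fixed twist (Section \ref{S3}). The sheaves with $\phi_{sp}=0$ are the F-semipositive sheaves of Arapura \cite{Ara1}. Sun's main theorem \cite[Theorem 1.1]{Sun1} states that if $p=0$ and $\cE$ is torsion free and semistable with $\phi_{sp}(\cE)\leq1$, then $P_t(\cE)\leq\max\{r\mu(\cE)^t,0\}$. For positive slope this is
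\begin{equation}\label{sun}
\rho_t(\cE)\leq1.
\end{equation}
For $p>0$ he proves the case $t=d$. In \cite[Section 5]{Sun2} he applies the same method to a variant of $\phi_{sp}$, and he also proves the nonnegativity of the Chern characters of sheaves that are semipositive in that sense.

Our first result improves (\ref{sun}) under the same hypotheses, and holds in every characteristic. We write $\cE(b)=\cE\otimes\cO_X(bH)$.

\begin{theorem}\label{main1}
Let $\cE$ be a strongly $\mu_H$-semistable torsion free sheaf of rank $r$ and slope $\mu>0$ with $\phi_{sp}(\cE)\leq1$, and let $2\leq t\leq d$.
\begin{enumerate}
\item For every integer $b\geq0$ such that $\cE(b)$ is F-semipositive,
$$\rho_t(\cE)\leq\rho_t(\cE(b))\leq\rho_{t-1}(\cE(b))\leq\cdots\leq\rho_1(\cE(b))=1.$$
In particular,
$$\rho_t(\cE)\leq\rho_2(\cE(b))\leq 1-\frac{H^{d-2}\Delta(\cE)}{r^2H^d(\mu+b)^2}.$$
\item We have $\rho_t(\cE)=1$ if and only if $c_1(\cE)\equiv r\mu H$, the sheaf $\cE^{**}$ is locally free with nef endomorphism bundle, and $\cE^{**}/\cE$ is supported in codimension $>t$.
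\end{enumerate}
\end{theorem}

Every large $b$ is allowed in (1). If $H$ is very ample, any $b\geq0$ which is at least $\reg(\cE)+(d-1)\max\{1,\reg(\cO_X)\}$ will do. The inequalities between consecutive terms come from the following sharper statement, in which $\{y\}=y-\lfloor y\rfloor$.

\begin{theorem}\label{main2}
Let $\cE$ be an F-semipositive, strongly $\mu_H$-semistable torsion free sheaf of rank $r$ and positive slope. Then the numbers $\rho_t=\rho_t(\cE)$ satisfy
\begin{equation}\label{mac}
0\leq r\rho_t\leq\lfloor r\rho_{t-1}\rfloor+\{r\rho_{t-1}\}^{t/(t-1)}\qquad(2\leq t\leq d).
\end{equation}
In particular $1=\rho_1\geq\rho_2\geq\cdots\geq\rho_d\geq0$.
\end{theorem}

For $r=1$, (\ref{mac}) says that $1\geq\rho_2^{1/2}\geq\cdots\geq\rho_d^{1/d}$, which reverses the whole chain (\ref{pm}). The shape of (\ref{mac}) is familiar from commutative algebra. For ideal sheaves on $\PP^d$ it is an asymptotic form of Macaulay's theorem \cite{Mac}; see \cite{Gas, BS} for graded modules. Here $X$ is arbitrary, and semistability replaces the embedding into a free module.

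One may ask whether there are further inequalities, and whether the hypothesis on $\phi_{sp}$ can be relaxed. The next theorem answers both questions, on every variety and in every rank. Let $R_\phi(X,H,r)\subset\mathbb{R}^{d-1}$ be the closure of the set of vectors $(\rho_2(\cE),\dots,\rho_d(\cE))$, where $\cE$ runs over the strongly $\mu_H$-semistable torsion free sheaves of rank $r$ and positive slope with $\phi_{sp}(\cE)\leq\phi$.

\begin{theorem}\label{main3}
For every $(X,H)$ and every $r\geq1$:
\begin{enumerate}
\item $R_0(X,H,r)$ is the set defined by (\ref{mac}), with $\rho_1=1$;
\item $R_1(X,H,r)=\{\rho_2\leq1,\dots,\rho_d\leq1\}$;
\item $R_\phi(X,H,r)=\{\rho_2\leq1\}$ for every $\phi\geq2$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{main2} is optimal. By (2), an improvement of (\ref{sun}) for $\phi_{sp}\leq1$ cannot be a closed condition on the $\rho_t$ alone, which explains the presence of $b$ in Theorem \ref{main1}. By (3), only Bogomolov's inequality survives for $\phi_{sp}\leq2$. Our examples are not locally free, and we do not determine the corresponding sets for vector bundles of a fixed rank.

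The inequalities above are special cases of results that need no semistability (Theorems \ref{general1} and \ref{general2}). For instance, a torsion free sheaf with $\phi_{sp}(\cE)\leq1$ and strong Harder--Narasimhan slopes $\mu_1,\dots,\mu_r$ satisfies $P_t(\cE)\leq\sum_i\max\{\mu_i,0\}^t$. In particular $P_t(\cE)\leq0$ for all $t\geq1$ if $\cE$ is strongly semistable of slope $\leq0$.

Following Sun, we recover Chern characters from the cohomology of Frobenius pull backs. He then bounds $h^0$ by an estimate of Langer. We control instead how $h^0$ grows under twisting. A flag of subvarieties turns the sections of a rank $r$ sheaf into $r$ sets of lattice points. Semistability confines each set to a simplex, and the Brunn--Minkowski inequality makes each nonempty set grow at least as fast as a simplex of the same volume. The combination of valuations with the Brunn--Minkowski inequality is due to Okounkov \cite{Ok} and was developed in \cite{LM, KK}. We use it for a single sheaf rather than a graded algebra, so our sets are not convex, even asymptotically.

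\subsection*{Applications}
Nefness cannot replace the Frobenius hypothesis in (\ref{sun}): the stable and globally generated bundle $T_{\PP^3}(-1)$ has $\rho_3=9$. Our method shows that nef bundles do satisfy an analogous chain, with Segre classes in place of Chern characters. We use the signs for which $s_1=c_1$ and $s_2=c_1^2-c_2$.

\begin{theorem}\label{segre}
Assume that $p=0$. Let $\cE$ be a nef $\mu_H$-semistable vector bundle of rank $r$ and slope $\mu$. Then for $2\leq t\leq d$,
$$H^{d-t}s_t(\cE)\leq\frac{r+t-1}{t}\,\mu\,H^{d-t+1}s_{t-1}(\cE).$$
\end{theorem}

For $t=2$ and $c_1(\cE)$ proportional to $H$ this is Bogomolov's inequality. The proof replaces Frobenius pull backs by symmetric powers, as Kanazawa \cite[Section 5.2]{Kan} does for the jet bundle of a Calabi--Yau threefold. We deduce a Chern number inequality for threefolds with nef cotangent bundle (Corollary \ref{threefold}).

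\subsection*{Organization of the paper}
Section \ref{S2} constructs flags adapted to a sheaf, and Section \ref{S3} collects the facts on $\phi_{sp}$ that we need. The growth estimate is in Section \ref{S4}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{S5}, Theorem \ref{main3} in Section \ref{S6}, and the applications in Section \ref{S7}.

\subsection*{Notation}
Our slope $\mu$ is the usual one divided by $H^d$, and $\mu^+$ is the largest slope of a subsheaf. On a subvariety, $\mu$ and $P_t$ are defined using the restriction of $H$. We put
$$P_t(\cE,x)=\sum_{j=0}^t\binom tjP_j(\cE)x^{t-j},$$
so that $P_t(\cE,m)=P_t(\cE(m))$ for $m\in\mathbb{Z}$. If $p>0$, then $q$ denotes a power of $p$, and $\cE^{(q)}$ is the pull back of $\cE$ under the corresponding iterate of the absolute Frobenius. This morphism is flat on a smooth variety, and $\ch_j(\cE^{(q)})=q^j\ch_j(\cE)$. Finally, $y_+=\max\{y,0\}$ and $\mathbb{N}=\mathbb{Z}_{\geq0}$.

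\section{Slope stability and flags}\label{S2}
We will use the following known results.

\begin{theorem}\label{Langer}
Assume that $p>0$. All sheaves below are torsion free.
\begin{enumerate}
\item For any $\cE$ on $X$ and $q\gg0$, the Harder--Narasimhan factors of $\cE^{(q)}$ are strongly semistable.
\item Tensor products and exterior powers of strongly semistable sheaves, taken modulo torsion, are strongly semistable.
\item Let $D_1,\dots,D_{m-1}$ be nef divisors on a smooth projective variety of dimension $m$, with $D_1\cdots D_{m-1}$ numerically nontrivial. If $\cE$ is strongly $(D_1,\dots,D_{m-1})$-semistable, then $\Delta(\cE)D_2\cdots D_{m-1}\geq0$.
\item If $\cE$ is semistable of rank $r$ on a smooth projective curve of genus $g$, then $\mu^+(\cE^{(q)})\leq q(\mu(\cE)+\frac{N}{p-1})$ for all $q$, where $N$ depends only on $r$ and $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorems 2.7, 6.1, 3.2 and Corollary 2.5]{Langer1}. Part (2) is due to Ramanan and Ramanathan \cite{RR}.
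\end{proof}

Parts (2) and (3) also hold if $p=0$. We define the \emph{slopes} $\mu_1(\cE)\geq\cdots\geq\mu_r(\cE)$ of a torsion free sheaf of rank $r$ as follows. If $p=0$, they are the slopes of the Harder--Narasimhan factors, each repeated according to the rank. If $p>0$, we take these numbers for $\cE^{(q)}$ with $q\gg0$ and divide them by $q$. The slopes do not change under an extension of $k$.

\begin{definition}\label{flag}
A \emph{flag} is a chain $X=X_d\supset\cdots\supset X_1\ni o$ of smooth irreducible subvarieties and a closed point, such that for $2\leq j\leq d$ the variety $X_{j-1}$ is the divisor cut out on $X_j$ by a section $z_j\in H^0(X,\cO_X(a_j))$, $a_j\geq1$.

A sheaf $\cE$ of rank $r$ is \emph{bounded by} $(\lambda_1,\dots,\lambda_r)\in\mathbb{R}^r$ along the flag if it has a filtration $0=\cE_0\subset\cdots\subset\cE_h=\cE$ such that each $\cG_j=\cE_j/\cE_{j-1}$ has torsion free restriction to each of $X_1,\dots,X_d$, and
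$$\mu^+(\cG_j|_{X_1})\leq\lambda_i\quad\text{for}\quad\rank\cE_{j-1}<i\leq\rank\cE_j.$$
\end{definition}

In this situation the filtration restricts to a filtration of $\cE|_{X_t}$. Hence $\cE|_{X_t}$ is torsion free and is bounded by the same numbers along the truncated flag. For $t\geq2$ there are exact sequences
\begin{equation}\label{res}
0\rightarrow\cE|_{X_t}(-a_t)\rightarrow\cE|_{X_t}\rightarrow\cE|_{X_{t-1}}\rightarrow0,
\end{equation}
and therefore $P_j(\cE|_{X_t})=P_j(\cE)$ whenever $j\leq t$.

If $p=0$, the Mehta--Ramanathan theorem \cite[Theorem 7.2.1]{HL} gives a flag along which the Harder--Narasimhan factors of $\cE$ remain torsion free and semistable. If $p>0$, we need one flag for all Frobenius pull backs, and an approximate restriction theorem is enough. We obtain it by adapting the proof of \cite[Theorem 3.1]{Langer1}.

\begin{lemma}\label{restriction}
Assume that $p>0$ and that $H$ is the hyperplane class of an embedding $X\subset\PP^N$. Let $Y$ be the intersection of $X$ with the geometric generic hypersurface of degree $a\geq1$. If $\cG$ is a strongly semistable torsion free sheaf of rank $r$ and slope $\mu$, then
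$$(2a-1)\sum_{i=1}^r(\mu_i(\cG|_Y)-\mu)^2\leq r\mu^2-P_2(\cG).$$
\end{lemma}
\begin{proof}
Let $\Pi\cong\PP^n$ be the space of hypersurfaces of degree $a$, with hyperplane class $\xi$. Let $Z\subset X\times\Pi$ be the incidence divisor, of class $aH+\xi$. The projection $\pi:Z\rightarrow X$ is the bundle of lines in
$$\cM=\ker\big(H^0(\PP^N,\cO(a))\otimes\cO_X\rightarrow\cO_X(a)\big).$$
The variety $Y$ is the geometric generic fiber of $Z\rightarrow\Pi$. It is smooth and irreducible by Bertini's theorem. It is flat over $X$, so restriction to $Y$ is exact and preserves torsion freeness.

Replacing $\cG$ by $\cG^{(q)}$ multiplies both sides by $q^2$. So we may assume that the Harder--Narasimhan factors of $\cG|_Y$ are strongly semistable. Let $r_j$ be their ranks and $\nu_1>\cdots>\nu_h$ their slopes, and put $V=\sum r_j(\nu_j-\mu)^2$. The filtration is defined on the generic fiber \cite[Theorem 1.3.7]{HL}, so it extends to a filtration $\cS_1\subset\cdots\subset\cS_h=\pi^*\cG$ with torsion free factors $\cQ_j$. Write $c_1(\cQ_j)=\pi^*D_j-e_j\xi$. Then $D_jH^{d-1}=r_j\nu_jH^d$ and $\sum e_j=0$.

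Degrees with respect to $\xi^nH^{d-2}$ are degrees on $Y$. Hence Theorem \ref{Langer}(3) gives $\Delta(\cQ_j)\xi^{n-1}H^{d-2}\geq0$. Together with the Hodge index theorem on $X$, this yields
$$2\ch_2(\cQ_j)\xi^{n-1}H^{d-2}\leq\frac{D_j^2H^{d-2}-2ae_jD_jH^{d-1}}{r_j}\leq H^d(r_j\nu_j^2-2ae_j\nu_j).$$
Summing over $j$, we get
\begin{equation}\label{2.2}
P_2(\cG)\leq r\mu^2+V-2a\sum e_j\nu_j.
\end{equation}

Fix $j$, and put $s=\rank\cS_j$, $e=e_1+\cdots+e_j$, $D=D_1+\cdots+D_j$ and $\cV=(\wedge^s\cG)^{**}$. The nonzero map $\det\cS_j\rightarrow\pi^*\cV$ shows that $e\geq0$ and gives a nonzero map $\cO_X(D)\rightarrow\cV\otimes S^e(\cM^*)$. The relations among the monomials of degree $a$ are generated by linear ones, so $\cM(1)$ is globally generated. Thus $S^e(\cM^*)$ is a subbundle of a sum of copies of $\cO_X(e)$, and there is a nonzero map $\cO_X(D)\rightarrow\cV(e)$. Since $\cV$ is semistable of slope $s\mu$, we obtain
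$$\sum_{i\leq j}r_i(\nu_i-\mu)\leq\sum_{i\leq j}e_i.$$
Both sides vanish for $j=h$. Multiplying by $\nu_j-\nu_{j+1}$ and summing over $j<h$ gives $V\leq\sum e_j\nu_j$. The lemma now follows from (\ref{2.2}).
\end{proof}

\begin{proposition}\label{flagp}
Assume that $p>0$. Let $\cE$ be torsion free with slopes $\mu_i$, and let $\varepsilon>0$. After an extension of the algebraically closed field $k$, there is a flag along which $\cE^{(q)}$ is bounded by $(q(\mu_i+\varepsilon))_i$ for all $q\gg0$.
\end{proposition}
\begin{proof}
Embed $X$ by a multiple of $H$. Let $\cG$ be any torsion free sheaf. Apply Lemma \ref{restriction} to the strongly semistable factors of a Frobenius pull back of $\cG$. Since $\mu_1$ of an extension is at most the maximum of $\mu_1$ of its factors, we get $\mu_1(\cG|_Y)\leq\mu_1(\cG)+\varepsilon/d$ for all $a\gg0$.

Now choose $q_0$ such that the Harder--Narasimhan factors $\cG_j$ of $\cE^{(q_0)}$ are strongly semistable. Repeating the previous step $d-1$ times, we obtain a flag along which all $\cG_j$ remain torsion free and $\mu_1(\cG_j|_{X_1})\leq\mu(\cG_j)+\varepsilon$. Frobenius pull back is exact, preserves torsion freeness and commutes with restriction. Moreover $\mu^+(\cG^{(q)})\leq q\mu_1(\cG)$ for every bundle $\cG$ on $X_1$. So for $q\geq q_0$ the pull back of the filtration of $\cE^{(q_0)}$ has the required properties.
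\end{proof}

\section{Frobenius semipositivity}\label{S3}

\begin{definition}[{\cite[Definition 4.1 and Remark 4.2]{Sun1}}]
Let $\cE$ be a coherent sheaf on $X$ and $\phi\in\mathbb{N}$. If $p>0$, then $\phi_{sp}(\cE)\leq\phi$ means that there is an integer $m_0$ such that
$$H^i(X,\cE^{(q)}(m))=0\quad\text{for all }i>\phi,\ m\geq m_0\text{ and all }q.$$
If $p=0$, we spread out the data over a finitely generated $\mathbb{Z}$-subalgebra $A\subset k$. Such a model is called a thickening. Then $\phi_{sp}(\cE)\leq\phi$ means that $\phi_{sp}(\cE_s)\leq\phi$ for all closed points $s$ in a dense open subset of $\operatorname{Spec}A$. The sheaf is F-semipositive if $\phi_{sp}(\cE)=0$.
\end{definition}

This does not depend on the ample divisor $H$, and it is invariant under field extensions \cite[Proposition 4.4, Theorem 4.14 and Lemma 4.5]{Sun1}. Clearly $\phi_{sp}(\cE(1))\leq\phi_{sp}(\cE)$. By \cite[Proposition 4.7]{Sun1}, the sheaf $\cE(b)$ is F-semipositive for all large $b$, with the explicit bound stated after Theorem \ref{main1}.

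For our examples we need the following criterion. It is in the spirit of Arapura's bound on Frobenius amplitude by partial regularity \cite{Ara2}.

\begin{lemma}\label{beilinson}
Let $f:X\rightarrow\PP^d$ be a finite morphism with $f^*\cO(1)=\cO_X(H)$. Let $\cG$ be a coherent sheaf on $\PP^d$ such that $H^i(\cG(j))=0$ for $i>\phi$ and $0\leq j\leq d$. Then $\phi_{sp}(f^*\cG(2d))\leq\phi$.
\end{lemma}
\begin{proof}
The hypotheses pass to almost all fibers of a thickening, so we may assume that $p>0$. For $1\leq a\leq d$, the Koszul complex gives a left resolution of $\Omega^a_{\PP^d}(a)$ by sums of $\cO(-1),\dots,\cO(-d)$. Therefore $H^i(\cG(d)\otimes\Omega^a(a))=0$ for $i>\phi$ and $0\leq a\leq d$. By Beilinson's resolution of the diagonal \cite{Bei}, $\cG(d)$ is an iterated extension, in the derived category, of the objects $R\Gamma(\cG(d)\otimes\Omega^a(a))\otimes\cO(-a)[a]$. Hence $\cG(2d)$ is an iterated extension of objects $\cO(l)[-j]$ with $l\geq0$ and $j\leq\phi$. Since $f$ and Frobenius are flat, $(f^*\cG(2d))^{(q)}(m)$ is an iterated extension of the objects $\cO_X(lq+m)[-j]$. By Serre vanishing there is an $m_0$, independent of $q$, such that these have no cohomology in degrees $>\phi$ for $m\geq m_0$.
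\end{proof}

\section{Growth of global sections}\label{S4}
In this section we also allow $d=1$. Fix a flag as in Definition \ref{flag}. Let $g$ be the genus of $C=X_1$, and put $a_1=1/(H\cdot C)$. Choose $c_0\geq2g$ such that $H^0(X,\cO_X(l))\rightarrow H^0(C,\cO_C(l))$ is surjective for all $l\geq c_0$, and put
$$c=c_0+a_1+\cdots+a_d.$$
This constant depends only on the flag.

\begin{proposition}\label{growth}
Let $\cE$ be bounded by $(\lambda_1,\dots,\lambda_r)$ along the flag. Then there are functions $u_1,\dots,u_r:\mathbb{Z}\rightarrow\mathbb{R}_{\geq0}$ such that for all $m\in\mathbb{Z}$:
\begin{enumerate}
\item $h^0(\cE(m))=\frac{H^d}{d!}\sum_{i=1}^ru_i(m)^d$;
\item $u_i(m)\leq(\lambda_i+m+c)_+$;
\item if $u_i(m)>0$, then $u_i(m+l)\geq u_i(m)+l-c$ for every integer $l\geq c$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $v\in\mathbb{R}^d_{\geq0}$ put $|v|=\sum a_jv_j$, and for $y\geq0$ let $\Sigma(y)$ be the simplex $\{v\in\mathbb{R}^d_{\geq0}:|v|\leq y\}$. As $H\cdot C=a_2\cdots a_dH^d$, its volume is $y^dH^d/d!$.

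\emph{Step 1: leading exponents.} Trivialize $\cO_X(1)$ near $o$, and choose a local function $z_1$ which restricts to a uniformizer of $C$ at $o$. Then $z_1,\dots,z_d$ are local parameters of $X$ at $o$. Let $\cE_j$ and $\cG_j$ be as in Definition \ref{flag}. Since $\cG_j|_C$ is locally free of the same rank as $\cG_j$, the sheaf $\cG_j$ is free near $o$. Choose a local basis $e_i$, indexed by $\rank\cE_{j-1}<i\leq\rank\cE_j$.

A nonzero section $s\in H^0(\cG_j(m))$ has a nonzero expansion $\sum s_{v,i}z^ve_i$ with $v\in\mathbb{N}^d$ and $s_{v,i}\in k$. Its \emph{leading exponent} is the pair $(v,i)$ with $s_{v,i}\neq0$ for which $(v_d,\dots,v_1,i)$ is lexicographically smallest. Put
$$V_j(m)=\operatorname{Im}\big(H^0(\cE_j(m))\rightarrow H^0(\cG_j(m))\big),$$
and let $\Gamma_i(m)$ be the set of $v$ such that $(v,i)$ is the leading exponent of an element of $V_j(m)$. The number of leading exponents of a vector space of sections equals its dimension. Hence
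\begin{equation}\label{4.1}
h^0(\cE(m))=\sum_j\dim V_j(m)=\sum_{i=1}^r\#\Gamma_i(m).
\end{equation}

\emph{Step 2: every $v\in\Gamma_i(m)$ satisfies $|v|\leq\lambda_i+m$.} Let $s$ have leading exponent $(v,i)$. If $d\geq2$ and $v_d>0$, then $s|_{X_{d-1}}$ vanishes near $o$. It then vanishes everywhere, because $\cG_j|_{X_{d-1}}$ is torsion free. So $s$ is divisible by $z_d$ as a global section. In this way we divide $s$ by $z_d^{v_d}$, restrict to $X_{d-1}$, and continue. We arrive at a nonzero section of $\cG_j|_C(m-\sum_{t\geq2}a_tv_t)$ which vanishes to order $v_1$ at $o$. This bundle therefore contains $\cO_C(v_1o)$, whose slope is $a_1v_1$. The claim follows from $\mu^+(\cG_j|_C)\leq\lambda_i$.

\emph{Step 3: if $w\in\mathbb{N}^d$ and $|w|\leq l-c_0$, then $\Gamma_i(m)+w\subset\Gamma_i(m+l)$.} Put $l'=l-\sum_{t\geq2}a_tw_t$, so that $l'\geq c_0+a_1w_1$. The divisor $l'H|_C-w_1o$ has degree at least $2g$, so it is base point free. Hence $\cO_C(l')$ has a section vanishing to order exactly $w_1$ at $o$. Lift it to $X$ and multiply by $z_2^{w_2}\cdots z_d^{w_d}$. This gives a section of $\cO_X(l)$ with leading exponent $w$. Multiplication by it maps $V_j(m)$ to $V_j(m+l)$ and adds $w$ to leading exponents.

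\emph{Step 4: volumes.} The compact set $A_i(m)=\Gamma_i(m)+[0,1]^d$ has volume $\#\Gamma_i(m)$. Define $u_i(m)\geq0$ by $\#\Gamma_i(m)=u_i(m)^dH^d/d!$. Then (1) is (\ref{4.1}). If $A_i(m)$ is nonempty, it lies in $\Sigma(\lambda_i+m+c)$ by Step 2, which gives (2).

Let $l\geq c$, $y\in[0,1]^d$ and $y'\in\Sigma(l-c)$. The coordinatewise integer part $w$ of $y+y'$ satisfies $|w|\leq l-c_0$. So Step 3 gives
$$A_i(m)+\Sigma(l-c)\subset A_i(m+l).$$
The Brunn--Minkowski inequality
$$\operatorname{vol}(A+B)^{1/d}\geq\operatorname{vol}(A)^{1/d}+\operatorname{vol}(B)^{1/d}$$
holds for all nonempty compact sets $A,B\subset\mathbb{R}^d$, convex or not \cite[Section 4]{Gar}. It gives (3).
\end{proof}

\section{Bogomolov type inequalities}\label{S5}
We first prove versions of Theorems \ref{main1} and \ref{main2} for arbitrary torsion free sheaves. The first one sharpens \cite[Theorems 5.1 and 5.2]{Sun1}.

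\begin{theorem}\label{general1}
Let $\cE$ be a torsion free sheaf with slopes $\mu_1,\dots,\mu_r$ and $\phi_{sp}(\cE)\leq1$. Let $b\geq0$ be an integer such that $\cE(b)$ is F-semipositive, and let $1\leq t\leq d$. Then there are real numbers $u_i\in[0,(\mu_i)_+]$ such that
\begin{equation}\label{5.1}
P_t(\cE)\leq\sum_{i=1}^ru_i^t\quad\text{and}\quad\sum_{u_i>0}(u_i+x)^t\leq P_t(\cE,x)\ \text{ for all real }x\geq b.
\end{equation}
\end{theorem}
\begin{proof}
The conditions (\ref{5.1}) define a closed subset of $\mathbb{R}^r_{\geq0}$, because the second sum is lower semicontinuous in $(u_i)$. By compactness it suffices to find a solution with $u_i\leq(\mu_i+\varepsilon)_+$ for a given $\varepsilon>0$.

We construct sheaves $\mathcal{F}_n$ on varieties with flags in positive characteristic, and integers $q_n\rightarrow\infty$ and $m_n\geq0$ with $m_n/q_n\rightarrow0$, such that:
\begin{enumerate}
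\item[(a)] $\mathcal{F}_n$ is bounded by $(q_n(\mu_i+\varepsilon))_i$, and the constants $a_j$ and $c_0$ of the flag do not depend on $n$;
\item[(b)] $H^i(\mathcal{F}_n(m))=0$ if $i\geq2$ and $m\geq m_n$, and also if $i\geq1$ and $m\geq bq_n+m_n$.
\end{enumerate}
If $p>0$, we take the flag of Proposition \ref{flagp} and $\mathcal{F}_n=\cE^{(q_n)}$, with $m_n$ constant.

If $p=0$, we take a flag along which the Harder--Narasimhan factors of $\cE$ remain torsion free and semistable, and a thickening of all these data over $A$. After shrinking $\operatorname{Spec}A$, everything is flat over $A$, and on each geometric fiber we have a flag with the same properties \cite[Proposition 2.3.1]{HL}. By relative Serre vanishing, one constant $c_0$ works on all fibers. We may also assume that $\phi_{sp}(\cE_s)\leq1$ and $\phi_{sp}(\cE_s(b))=0$ for all closed points $s$. Choose geometric points $s_n$ over closed points whose residue characteristics $p_n$ tend to infinity. Let $m_n\geq0$ be a twist which works in the definition of $\phi_{sp}$ for both $\cE_{s_n}$ and $\cE_{s_n}(b)$. Then choose a power $q_n\geq n(m_n+1)$ of $p_n$, and put $\mathcal{F}_n=\cE_{s_n}^{(q_n)}$. Now (b) holds, and (a) holds for large $n$ by Theorem \ref{Langer}(4).

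Let $Y_n$ be the $t$-dimensional member of the $n$-th flag, and put $\delta=H^t\cdot Y_n/t!$, which is independent of $n$. After adding $a_2+\cdots+a_d$ to $m_n$, the sequences (\ref{res}) show that (b) also holds for $\mathcal{F}_n|_{Y_n}$. If $l_n$ are integers with $l_n/q_n\rightarrow x$, then the Riemann--Roch theorem gives
\begin{equation}\label{5.2}
\lim_{n\rightarrow\infty}\frac{\chi(Y_n,\mathcal{F}_n(l_n)|_{Y_n})}{\delta q_n^t}=P_t(\cE,x).
\end{equation}
Indeed, $\ch_j(\mathcal{F}_n)$ is $q_n^j$ times the class of $\ch_j(\cE)$, and the intersection numbers involved do not depend on $n$. So the terms containing a Todd class of positive degree are $O(q_n^{t-1})$.

Let $u_{i,n}$ be the functions given by Proposition \ref{growth} for $\mathcal{F}_n|_{Y_n}$. By part (2) of the proposition we may pass to a subsequence such that
$$u_{i,n}(m_n)/q_n\rightarrow u_i\in[0,(\mu_i+\varepsilon)_+]\quad\text{for all }i.$$
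At the twist $m_n$ we have $\chi\leq h^0$ by (b). Hence (\ref{5.2}) gives $P_t(\cE)\leq\sum u_i^t$. Now let $x>b$ and $l_n=\lceil xq_n\rceil$. For large $n$ we have $\chi=h^0$ at the twist $l_n$, so parts (1) and (3) of the proposition give
$$\chi(Y_n,\mathcal{F}_n(l_n)|_{Y_n})\geq\delta\sum_{u_i>0}\big(u_{i,n}(m_n)+l_n-m_n-c\big)^t,$$
where $c$ is independent of $n$. By (\ref{5.2}) we get the second inequality of (\ref{5.1}) for $x>b$, and by continuity for $x=b$.
\end{proof}

For $\lambda_1\geq\cdots\geq\lambda_r\geq0$ and $0\leq\kappa\leq\sum\lambda_i$, put
$$g_i(\kappa)=\min\{\lambda_i,(\kappa-\lambda_1-\cdots-\lambda_{i-1})_+\},\qquad\Psi_t(\kappa)=\sum_{i=1}^rg_i(\kappa)^t.$$
The vector $(g_i(\kappa))$ has the form $(\lambda_1,\dots,\lambda_{j-1},y,0,\dots,0)$ with $0\leq y\leq\lambda_j$, and $\Psi_t$ is an increasing bijection from $[0,\sum\lambda_i]$ onto $[0,\sum\lambda_i^t]$.

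\begin{theorem}\label{general2}
Let $\cE$ be an F-semipositive torsion free sheaf, and define $\Psi_t$ using $\lambda_i=\mu_i(\cE)_+$. Then there are numbers $\sum\lambda_i\geq\kappa_1\geq\cdots\geq\kappa_d\geq0$ such that $P_t(\cE)=\Psi_t(\kappa_t)$ for $1\leq t\leq d$.
\end{theorem}
\begin{proof}
Fix $t$ and apply Theorem \ref{general1} with $b=0$. Taking $x=0$ shows that $P_t(\cE)=\sum u_i^t$. In particular $P_t(\cE)=\Psi_t(\kappa_t)$ for a unique $\kappa_t$.

Let $t\geq2$. The second inequality of (\ref{5.1}) holds for $x\geq0$ and is an equality at $x=0$. Comparing derivatives at $0$, we find
$$\sum u_i^{t-1}\leq P_{t-1}(\cE).$$
Thus $\sum u_i^{t-1}=\Psi_{t-1}(\kappa)$ for some $\kappa\leq\kappa_{t-1}$. We may arrange the $u_i$ in decreasing order, since this preserves the conditions $u_i\leq\lambda_i$. Then for every $j$,
$$\sum_{i\leq j}u_i^{t-1}\leq\min\Big\{\sum_{i\leq j}\lambda_i^{t-1},\Psi_{t-1}(\kappa)\Big\}=\sum_{i\leq j}g_i(\kappa)^{t-1},$$
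with equality for $j=r$. So $(g_i(\kappa)^{t-1})$ majorizes $(u_i^{t-1})$. Karamata's inequality for the convex function $y\mapsto y^{t/(t-1)}$ gives $\sum u_i^t\leq\Psi_t(\kappa)$. Hence $\kappa_t\leq\kappa\leq\kappa_{t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here all $\lambda_i$ equal $\mu=\mu(\cE)$, and $\Psi_t(\mu y)=\mu^t(\lfloor y\rfloor+\{y\}^t)$. With $y_t=\kappa_t/\mu$, Theorem \ref{general2} says that
\begin{equation}\label{5.3}
r\rho_t=\lfloor y_t\rfloor+\{y_t\}^t\quad\text{for some}\quad r=y_1\geq y_2\geq\cdots\geq y_d\geq0.
\end{equation}
Since $y\mapsto\lfloor y\rfloor+\{y\}^t$ is an increasing bijection of $[0,r]$, this is equivalent to (\ref{mac}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Let $u_i\in[0,\mu]$ be given by Theorem \ref{general1}. Then
$$r\rho_t(\cE)\leq\sum_{u_i>0}\Big(\frac{u_i}{\mu}\Big)^t\leq\sum_{u_i>0}\Big(\frac{u_i+b}{\mu+b}\Big)^t\leq r\rho_t(\cE(b)).$$
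Theorem \ref{main2} for $\cE(b)$ gives the rest of the chain. For the last assertion, note that $1-\rho_2(\cE(b))=(r\mu^2-P_2(\cE))/(r(\mu+b)^2)$, and that
\begin{equation}\label{5.4}
rH^d(r\mu^2-P_2(\cE))=H^{d-2}\Delta(\cE)-H^{d-2}(c_1(\cE)-r\mu H)^2\geq H^{d-2}\Delta(\cE)
\end{equation}
by the Hodge index theorem.

(2) Put $\cV=\cE^{**}$ and $\mathcal{T}=\cV/\cE$. The sheaf $\cV$ is reflexive and strongly semistable. By \cite[Theorem 1.1]{FL}, we have $H^{d-2}\Delta(\cV)=0$ if and only if $\cV$ is locally free with nef endomorphism bundle. In that case $\cV^{\otimes r}\otimes(\det\cV)^{-1}$ is strongly semistable with $c_1=0$ and $H^{d-2}\ch_2=0$, so all its Chern classes are numerically trivial \cite[Theorem 1.2]{FL}. This gives $\ch(\cV)\equiv r\exp(c_1(\cV)/r)$. If moreover $c_1(\cE)\equiv r\mu H$, then
\begin{equation}\label{5.5}
P_j(\cE)=r\mu^j-P_j(\mathcal{T})\quad\text{for all }j.
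\end{equation}
This proves that the conditions in (2) are sufficient.

Conversely, suppose that $\rho_t(\cE)=1$, and fix $b$ as in (1). Then $u_i=\mu$ for all $i$ in Theorem \ref{general1}, so $P_t(\cE,x)\geq r(\mu+x)^t$ for $x\geq b$. By (1) the opposite inequality holds for all integers $x\geq b$. The two polynomials therefore coincide, that is, $P_j(\cE)=r\mu^j$ for all $j\leq t$. For $j=2$, (\ref{5.4}) and Bogomolov's inequality give
$$H^{d-2}\Delta(\cE)=H^{d-2}(c_1(\cE)-r\mu H)^2=0.$$
So $c_1(\cE)\equiv r\mu H$ by the Hodge index theorem. Since $0\leq H^{d-2}\Delta(\cV)\leq H^{d-2}\Delta(\cE)$, the previous paragraph applies. By (\ref{5.5}) we have $P_j(\mathcal{T})=0$ for all $j\leq t$. A nonzero sheaf whose support has codimension $j$ has $P_j>0$, so $\mathcal{T}$ is supported in codimension $>t$.
\end{proof}

\begin{remark}
Let $p=0$, let $H$ be very ample, and fix $e\geq1$. In \cite{Sun2} a sheaf is called $F^e$-semipositive if there is an $m_0$ such that $H^i(\cE_s^{(p_s^e)}(m))=0$ for $i>0$, $m\geq m_0$ and almost all closed points $s$ of a thickening, where $p_s$ is the residue characteristic. For such a sheaf the proof of Theorem \ref{general1} works with $b=0$, $q_n=p_n^e$ and $m_n$ constant. Hence Theorems \ref{main2} and \ref{general2} also hold for $F^e$-semipositive sheaves.
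\end{remark}

\section{Optimality of the inequalities}\label{S6}
In this section we prove Theorem \ref{main3}. The three sets described there are closed. They contain the corresponding sets $R_\phi(X,H,r)$ by Theorem \ref{main2}, Theorem \ref{main1}, and Bogomolov's inequality together with (\ref{5.4}). It remains to construct examples.

The numbers $\rho_t$ do not change if $H$ is replaced by a multiple. So we may fix a finite morphism $f:X\rightarrow\PP^d$ with $f^*\cO(1)=\cO_X(H)$. Call a vector $(\theta_2,\dots,\theta_d)$ \emph{$\phi$-realizable} if for all $m\gg0$ there are ideal sheaves $\cI_m$ of subschemes of codimension $\geq2$ in $\PP^d$ such that $H^i(\cI_m(m+j))=0$ for $i>\phi$ and $j\geq0$, and
\begin{equation}\label{6.1}
\lim_{m\rightarrow\infty}\frac{\chi(\cI_m(m+mx))}{m^d}=\sum_{t=0}^d\frac{\theta_t\,x^{d-t}}{t!(d-t)!},\qquad\theta_0=\theta_1=1.
\end{equation}
Here the limit is taken in the space of polynomials in $x$ of degree $\leq d$.

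By Riemann--Roch, $P_d(\cG,y)/d!$ is obtained from the Hilbert polynomial $\chi(\cG(y))$ by adding a fixed linear combination of its derivatives. Hence (\ref{6.1}) implies that $P_t(\cI_m(m+2d))/m^t\rightarrow\theta_t$. As $f$ is flat, $f^*\cI_m(m+2d)$ is a torsion free sheaf of rank one and slope $m+2d$, and its invariants $\rho_t$ tend to $\theta_t$. It has $\phi_{sp}\leq\phi$ by Lemma \ref{beilinson}. A direct sum of $r$ such sheaves with the same $m$ is strongly semistable. We conclude:

\begin{lemma}\label{average}
The average of any $r$ vectors which are $\phi$-realizable lies in $R_\phi(X,H,r)$.
\end{lemma}

\begin{proposition}\label{ex0}
If $1=w_1\geq w_2\geq\cdots\geq w_d\geq0$, then $(w_2^2,\dots,w_d^d)$ is $0$-realizable.
\end{proposition}
\begin{proof}
Put $m_t=\lfloor mw_t\rfloor$ and
$$I=\sum_{t=1}^dx_0^{m-m_t}(x_0,\dots,x_t)^{m_t}\subset k[x_0,\dots,x_d].$$
This ideal contains $(x_0,x_1)^m$. It is generated by monomials of degree $m$, and its set of monomials is closed under replacing a variable by one of smaller index. A monomial of degree $m$ whose last variable is $x_t$, $t\geq1$, lies in $I$ if and only if it is divisible by $x_0^{m-m_t}$. So $I$ has $n_t=\binom{m_t+t-1}{t}$ generators with last variable $x_t$ for $t\geq1$, and $n_0=1$ generator with last variable $x_0$. By Eliahou and Kervaire \cite{EK}, such an ideal is $m$-regular, and each of its monomials is uniquely the product of a generator, with last variable $x_t$ say, and a monomial in $x_t,\dots,x_d$. The associated sheaf $\cI_m$ therefore satisfies the required vanishing, and
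$$\chi(\cI_m(m+j))=\sum_{t=0}^dn_t\binom{j+d-t}{d-t}.$$
Since $n_t/m^t\rightarrow w_t^t/t!$ for $t\geq1$, we obtain (\ref{6.1}).
\end{proof}

\begin{proposition}\label{ex1}
Suppose that $\theta_2<1$ and that $\theta_t\neq1$ for $3\leq t\leq d$. Then $(\theta_2,\dots,\theta_d)$ is $2$-realizable. If $\theta_t<1$ for all $t\geq2$, it is $1$-realizable.
\end{proposition}
\begin{proof}
For $2\leq t\leq d$ put $e_t=1$ if $\theta_t<1$, and $e_t=2$ if $\theta_t>1$. Then $e_t<t$, so
$$W_t=(\PP^1)^{e_t}\times\PP^{d-t}$$
has dimension less than $d$. Compose its Segre embedding with a general linear projection, or a linear inclusion, to get a finite morphism $W_t\rightarrow\PP^d$ which is birational onto its image. After moving the images by general automorphisms of $\PP^d$, none of them contains another. Let $W$ be their reduced union, and let $\nu:\widetilde W=\coprod W_t\rightarrow W$ be the resulting finite birational morphism. For some $a>0$ the conductor of $\nu$, twisted by $\cO(a)$, has a section which is nonzero at all generic points of $W$. Multiplication by it is an injection $(\nu_*\cO_{\widetilde W})(-a)\rightarrow\cO_W$, bijective at these points.

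Put $n_t=\lceil(|\theta_t-1|m^t/t!)^{1/e_t}\rceil$. Let $\cL_m$ be the line bundle on $\widetilde W$ whose restriction to $W_t$ has degree $-n_t$ on each of the first $e_t$ factors and is trivial on $\PP^{d-t}$. For $m\geq a$ there is an injection $\cL_m\otimes\nu^*\cO(-m)\rightarrow\nu^*\cO(-a)$. Hence $(\nu_*\cL_m)(-m)$ is isomorphic to the ideal of a nowhere dense subscheme of $W$. This subscheme has codimension $\geq2$ in $\PP^d$, and its ideal $\cI_m\subset\cO_{\PP^d}$ sits in an exact sequence
$$0\rightarrow\cI_W(m)\rightarrow\cI_m(m)\rightarrow\nu_*\cL_m\rightarrow0.$$
Note that $W$ does not depend on $m$. By Serre vanishing and the K\"unneth formula, $H^i(\cI_m(m+j))=0$ for $i>\max e_t$, $j\geq0$ and $m\gg0$. Moreover
$$\chi(\cI_m(m+mx))=\chi(\cI_W(m+mx))+\sum_{t=2}^d(mx+1-n_t)^{e_t}\binom{mx+d-t}{d-t}.$$
Since $e_t<t$, we have $n_t/m\rightarrow\infty$, so $(mx+1-n_t)^{e_t}/m^t\rightarrow(\theta_t-1)/t!$. After division by $m^d$, the right hand side therefore tends to
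$$\frac{(1+x)^d}{d!}+\sum_{t=2}^d\frac{(\theta_t-1)x^{d-t}}{t!(d-t)!},$$
which is (\ref{6.1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The vectors in Proposition \ref{ex1} are dense in the sets of (3) and (2), respectively. So these two parts follow from Lemma \ref{average}, applied to $r$ equal vectors. For (1), let $(\rho_t)$ satisfy (\ref{mac}), and write it in the form (\ref{5.3}). For $1\leq i\leq r$ put $w_{i,t}=\min\{1,(y_t-i+1)_+\}$. Then $1=w_{i,1}\geq\cdots\geq w_{i,d}\geq0$ and $r\rho_t=\sum_iw_{i,t}^t$. Proposition \ref{ex0} and Lemma \ref{average} complete the proof.
\end{proof}

\begin{remark}
Bogomolov's inequality itself can be written as $H^{d-2}\ch_2\leq H^{d-2}c_1^2/(2r)$. The analogue $H^{d-t}\ch_t\leq H^{d-t}c_1^t/(t!\,r^{t-1})$ is false, even for F-semipositive semistable bundles. On $(\PP^1)^3$ with $H=\cO(1,1,1)$, the bundle $\cO(2,2,3)\oplus\cO(0,0,7)$ has $\ch_3=12$ and $c_1^3/24=10$.
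\end{remark}

\section{Chern classes of nef bundles}\label{S7}
In this section $p=0$.

\begin{proof}[Proof of Theorem \ref{segre}]
Choose a flag such that $\cE|_{X_1}$ is semistable. Then $S^n\cE|_{X_1}$ is semistable, so $S^n\cE$ is bounded by $(n\mu,\dots,n\mu)$. Restricting to $X_t$, we may assume that $t=d$. Note that $\mu\geq0$. Put
$$\sigma_j=\frac{H^{d-j}s_j(\cE)}{\binom{r+j-1}{j}H^d}.$$
We have to show that $\sigma_d\leq\mu\sigma_{d-1}$.

Let $\xi$ be the tautological class on the bundle $\PP(\cE)$ of one-dimensional quotients. The classes $\xi$ and $H$ are nef, and their sum is ample. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} there is an $m_0\geq1$ such that $S^n\cE(m)$ has no higher cohomology for $n,m\geq m_0$. Apply Proposition \ref{growth} to $S^n\cE$, and put $N=n\mu+m_0+c$. Parts (2) and (3) give $Nu_i(m_0+l)\geq(N+l-c)u_i(m_0)$ for all $i$ and $l\geq c$. Hence
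\begin{equation}\label{7.1}
N^d\chi(S^n\cE(m_0+l))\geq(N+l-c)^d\chi(S^n\cE(m_0)).
\end{equation}
If $n\rightarrow\infty$ and $m/n\rightarrow x$, then Riemann--Roch on $\PP(\cE)$ gives
$$\frac{\chi(S^n\cE(m))}{n^{d+r-1}}\rightarrow\frac{(\xi+xH)^{d+r-1}}{(d+r-1)!}=\frac{H^d}{d!(r-1)!}\sum_{j=0}^d\binom dj\sigma_jx^{d-j}.$$
Taking $l=\lceil nx\rceil$ in (\ref{7.1}), we obtain
$$\mu^d\sum_{j=0}^d\binom dj\sigma_jx^{d-j}\geq(\mu+x)^d\sigma_d\quad\text{for all }x>0.$$
If $\mu=0$, this says that $\sigma_d\leq0$. If $\mu>0$, the two sides agree at $x=0$, and comparing derivatives gives $\mu\sigma_{d-1}\geq\sigma_d$.
\end{proof}

The constant in Theorem \ref{segre} cannot be lowered, since equality holds for $\cO_X(H)^{\oplus r}$.

\begin{corollary}\label{threefold}
Let $X$ be a smooth complex projective threefold with $\Omega^1_X$ nef and $K_X$ ample. Then
$$c_3(X)\geq\frac{13}{9}c_1(X)c_2(X)-\frac49c_1^3(X).$$
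Equality holds for smooth ample divisors in abelian fourfolds.
\end{corollary}
\begin{proof}
The bundle $\Omega_X^1$ is semistable with respect to $H=K_X$ \cite{En}, and its slope is $1/3$. Theorem \ref{segre} gives $9s_3(\Omega_X^1)\leq5K_Xs_2(\Omega_X^1)$. Now substitute $s_2(\Omega^1_X)=c_1^2-c_2$ and $s_3(\Omega_X^1)=-c_1^3+2c_1c_2-c_3$, where $c_i=c_i(X)$. For a smooth divisor in an abelian fourfold we have $c_i=c_1^i$, so equality holds.
\end{proof}

If $\Omega^1_X$ is globally generated, then Sun's inequality $c_3\geq3c_1c_2-\frac{26}{27}c_1^3$ \cite[Corollary 6.7]{Sun1} applies as well. Our lower bound exceeds his by $\frac{14}{27}K_X(3c_2-c_1^2)$, which is positive by the Miyaoka--Yau inequality.

\end{document}
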